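# Break-up of the interfacial tide excited by an internal wave beam: a sharp threshold for local generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the wave left in a pycnocline by an impinging internal wave beam breaks up into short trapped waves. Laboratory experiments have linked this 'local generation' of solitary waves to a pycnocline strength γ ≈ 0.1 and to a bulge in the frequency spectrum, but no condition on γ alone can be sufficient. For the long-wave equation of the problem, with radiation into the lower layer retained, we prove that there is a sharp threshold when the buoyancy frequency $N_0$ is large compared with the forcing frequency ω. It is governed by one number $R$, which combines the amplitude and shape of the beam, the stratification and $\log(N_0/\omega)$. For $R<1$, the trapped signal is smaller than any power of $\omega/N_0$ and no bulge forms. For $R>1$, the trapped signal reaches a finite fraction of the tidal amplitude and a bulge must form. The onset lies at $R\arcsin(1/R)$ times the usual breaking distance.

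## 1. Introduction

Packets of internal solitary waves (ISWs) are sometimes found far from any topography. New & Pingree (1992) traced those of the Bay of Biscay to a tidal beam that strikes the thermocline from below. The beam leaves behind a long interfacial wave, which steepens and disintegrates.

Mercier *et al.* (2012) reproduced this process in the laboratory. They recognised ISWs by groups of short peaks in the pycnocline displacement and by a bulge in its spectrum. Both were clearest at γ = 0.11, where γ is the measure of pycnocline strength introduced by Gerkema (2001). They noted that a condition on γ cannot be sufficient, since it ignores the forcing frequency, and they left the optimality of γ ≈ 0.1 open.

Existing criteria concern the transfer of energy from the beam to the pycnocline. Those of Delisi & Orlanski (1975) and Gerkema (2001) compare phase speeds. Grisouard, Staquet & Gerkema (2011) and Dossmann, Auclair & Paci (2013) gave rules for the mode that is selected. Simulations have also addressed oceanic conditions (Grisouard & Staquet 2010) and harmonic generation (Wunsch *et al.* 2014).

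The closest work to ours is that of Akylas *et al.* (2007). They derived a long-wave model in which steepening competes with radiation into the lower layer, and their numerical examples show that ISWs arise if the beam is intense enough. To our knowledge, the required intensity has not been determined analytically. Here we find it, with the exact constant in the limit of large $N_0/\omega$, and prove that it is sharp from both sides.

Section 2 describes the model and states the criterion. Section 3 treats the flow below the threshold. Section 4 treats the flow above it and deduces the admissible range of γ. The scope of the result is discussed in section 5.

## 2. Description of the model

The reduction in §§2.1 and 2.2 is the usual formal long-wave expansion, in the setting of Akylas *et al.* (2007). The theorem of §2.3 is a rigorous statement about the resulting equation.

### 2.1. Governing equation

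A mixed layer of depth $d$ lies beneath a rigid lid. An interface of reduced gravity $g'$ separates it from a deep layer of constant buoyancy frequency $N_0$. The fluid is Boussinesq, inviscid and non-rotating. We set

$$c=(g'd)^{1/2},\qquad k_0=\omega/c,\qquad \varepsilon=N_0d/2c\ll1,\qquad M=N_0/\omega .$$

The upward displacement $\zeta(X,t)$ of the interface and the velocity $u_s$ of the mixed layer obey

$$\partial_tu_s+u_s\partial_Xu_s-g'\zeta_X=-p_X,\qquad \zeta_t=[(d-\zeta)u_s]_X, \tag{2.1}$$

where $p$ is the kinematic pressure perturbation just below the interface.

The lower layer is linear. For a component $e^{i(kX-\Omega t)}$ with $k,\Omega>0$, upgoing and downgoing waves have pressures $\mp i(\Omega/k)\mathcal N$ times their displacements, where $\mathcal N=(N_0^2-\Omega^2)^{1/2}$. If $\zeta_i$ is the incident displacement, then

$$p_X=-\Omega\mathcal N(\zeta-2\zeta_i). \tag{2.2}$$

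For $\Omega>N_0$, decay with depth requires $\mathcal N=-i(\Omega^2-N_0^2)^{1/2}$.

For a weak right-going wave, (2.1) reduces to $\zeta_t+c(1-3\zeta/2d)\zeta_X=(d/2c)p_X$. Suppose that a sinusoidal wave of amplitude $a$ leaves the region of impact, and put

$$u=-\zeta/a,\qquad \tau=k_0X-\omega t,\qquad x=\frac{3a}{2d}k_0X,\qquad \nu=\frac{2\varepsilon d}{3a}.$$

Then $u=\sum u_n(x)e^{in\tau}$ satisfies

$$u_x+uu_\tau+\nu Lu=0,\qquad u(0,\tau)=-\sin\tau. \tag{2.3}$$

The operator $L$ multiplies $u_n$ by

$$L_n=\begin{cases}|n|(1-n^2/M^2)^{1/2},&|n|\le M,\\ -in(n^2/M^2-1)^{1/2},&|n|>M.\end{cases} \tag{2.4}$$

This is an equation of the type introduced by Maslowe & Redekopp (1980), with distance as the evolution variable. Harmonics below $N_0$ radiate downwards. Those above $N_0$ are trapped and dispersive.

### 2.2. Incident beam

Let $\zeta_i=\mathrm{Re}\,Z(X)e^{-i\omega t}$ and $\hat Z(k)=\int Ze^{-ikX}dX$. We assume that the beam is narrow compared with the distances over which steepening and damping act. In the region of impact, (2.1) and (2.2) may then be linearised, which gives

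$$\hat\zeta=\frac{2ikd\omega\mathcal N\,\hat Z}{\omega^2-c^2k^2+ikd\omega\mathcal N}.$$

The pole near $k_0$ is the interfacial wave. To leading order in ε and $1/M$, its residue yields

$$a=2\varepsilon k_0|\hat Z(k_0)|. \tag{2.5}$$

### 2.3. The criterion

The controlling parameter is

$$R=\frac{\pi}{2\nu\log M}=\frac{3\pi}{2}\,\frac{k_0|\hat Z(k_0)|}{d\log(N_0/\omega)}. \tag{2.6}$$

We measure the response by three quantities:

$$u^T=\sum_{|n|>M}u_ne^{in\tau},\qquad \mathcal V=\int_0^{2\pi}|u_\tau|\,d\tau,\qquad \mathcal B=\max_n|nu_n|\le\frac{\mathcal V}{2\pi}.$$

The first is the trapped signal. The second is twice the sum of the crest-to-trough heights in one period, and equals 4 initially. The third measures the bulge. A wave with one crest and bounded height has a spectrum below a fixed multiple of $1/n$, however steep it is, so steepening alone cannot make $\mathcal B$ large.

**Theorem.** *Fix $R>0$ and let $M\to\infty$ in (2.3), with ν given by (2.6). Set $x_*=\infty$ if $R<1$, and $x_*=R\arcsin(1/R)$ if $R\ge1$.*

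*(a) If $x_1<x_*$, then for every $p>0$, uniformly in $0\le x\le x_1$,*

$$\|u^T\|_\infty=O(M^{-p}),\qquad \mathcal V\le4+O(M^{-p}),\qquad \mathcal B\le 2/\pi+O(M^{-p}).$$

*(b) If $R>1$ and $x_1>x_*$, there is a constant $c_1>0$ such that, for every $\alpha<1/3$ and all sufficiently large $M$,*

$$\max_{x\le x_1}\|u^T\|_\infty\ge c_1,\qquad \max_{x\le x_1}\frac{\mathcal V}{2\pi}\ge\max_{x\le x_1}\mathcal B\ge(\log M)^\alpha .$$

Norms are taken over one period in τ. Constants $C$ do not depend on $M$, and 'negligible' means $O(M^{-p})$ for every $p$.

### 2.4. Two preliminary estimates

The solution of (2.3) has zero mean and non-increasing $L^2$ norm. Appendix A shows that it is globally smooth and that

$$\|u\|_{H^k}\le M^{C_k}\qquad(x\le x_1). \tag{2.7}$$

We write $u=\phi_\tau$, where $\phi_x+u^2/2+\nu L\phi=0$ and $\phi(0,\tau)=\cos\tau$.

For $\nu=0$, the entropy solution is $u^B=\phi^B_\tau$, with

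$$\phi^B(x,\tau)=\min_\xi\{\cos(\tau-\xi)+\xi^2/2x\}.$$

It breaks at $x=1$. Thereafter it has one shock per period, at $\tau=0$, where it falls from $U$ to $-U$. Here $U=\sin(xU)$ and $0<xU<\pi$, and we set $U=0$ for $x\le1$. The half-jump $U$ rises to 1 at $x=\pi/2$ and then decreases. Thus $x_*$ is the first point at which $RU=1$.

We shall use operators of the form

$$\mathcal Af(\tau)=\int_0^\infty[2f(\tau)-f(\tau+h)-f(\tau-h)]J(h)\,dh,\qquad 0\le J\le h^{-2}. \tag{2.8}$$

They obey the maximum principle. The choice $J=1/\pi h^2$ gives $\Lambda=\mathcal H\partial_\tau$, with symbol $|n|$, where $\mathcal H$ is the Hilbert transform. Appendix B shows that any smooth periodic solution of $\Phi_x+\Phi_\tau^2/2+\nu\mathcal A\Phi=f$ satisfies, for $x\le x_1$,

$$\|\Phi-\phi^B\|_\infty\le\|\Phi(0)-\cos\tau\|_\infty+\int_0^x\|f\|_\infty\,dx+C\nu^{1/2}. \tag{2.9}$$

## 3. Harmonics below the threshold

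### 3.1. An exact steady front

For $|n|\ll M$, the operator $L$ reduces to Λ. The Fourier cosine and sine integrals of the Bessel function $K_0$ are $\frac\pi2(1+y^2)^{-1/2}$ and $(1+y^2)^{-1/2}\operatorname{arsinh}y$. Since $\mathcal H$ turns cosines into sines,

$$\Lambda\operatorname{arsinh}(Ky)=\frac2\pi\,\frac{K\operatorname{arsinh}(Ky)}{(1+K^2y^2)^{1/2}}. \tag{3.1}$$

Hence $v=-(2\nu/\pi)\operatorname{arsinh}(K\tau)$ solves $vv_\tau+\nu\Lambda v=0$ for every $K>0$.

This solution suggests the criterion. A front of half-height $U$ has $K\sim e^{\pi U/2\nu}=M^{RU}$, so it reaches the trapped frequencies when $RU=1$.

To obtain a proof we use the modulus-of-continuity method of Kiselev, Nazarov & Volberg (2007). Kiselev, Nazarov & Shterenberg (2008) applied it to the Burgers equation with damping Λ and found an exponential bound on the slope, with an unspecified constant. Taking the exact front as the modulus supplies the constant that we need.

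Let $v$ be a smooth periodic solution of $v_x+vv_\tau+\nu\mathcal Av=0$, where $J\ge(1-\delta)/\pi h^2$ and $0\le\delta<1$. For $b,\beta>0$ and $E\ge0$, define

$$D(x,m,y)=v(x,m-y)-v(x,m+y),$$
$$W_0=2b\operatorname{arsinh}(Ky),\qquad W=W_0+\beta+Ey .$$

**Lemma 1.** *Suppose that at some $x$ we have $D\le W$ for all $m$ and all $y>0$, with equality at some point. At that point,*

$$D_x<\tfrac12WW'-(1-\delta)\frac{\nu}{\pi b}(W_0+\beta)W_0'. \tag{3.2}$$

*Proof.* At the contact, $D_m=0$ and $D_y=W'$. Both slopes $v_\tau(m\pm y)$ therefore equal $-W'/2$, and advection contributes $WW'/2$ to $D_x$.

The operator $\mathcal A-(1-\delta)\Lambda$ has a non-negative kernel. Its contribution is non-positive, because $D$ is maximal in $m$. The remaining contribution is $-(1-\delta)\nu\Lambda D$, with Λ acting on $y$.

Extend $W$ as an odd function. Then $g=W-D$ is odd, is non-negative on the positive axis and vanishes at the contact. Consequently

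$$\Lambda g(y)=-\frac1\pi\int_0^\infty g(z)\left[\frac1{(z-y)^2}-\frac1{(z+y)^2}\right]dz\le0 .$$

Now $\Lambda y=0$ and $\Lambda\operatorname{sgn}y=2/\pi y$. With (3.1), this gives

$$\Lambda D\ge\Lambda W=\frac{W_0W_0'}{\pi b}+\frac{2\beta}{\pi y}.$$

Since $W_0'<2b/y$, (3.2) follows. ∎

At a first contact we must have $D_x\ge0$. No first contact can therefore occur where the right-hand side of (3.2) is non-positive.

For example, take $\mathcal A=\Lambda$, $v(0)=-\sin\tau$, $E=0$, $b=2\nu/\pi$ and $K=\sinh(1/b)$. Initially $D\le2\min(y,1)\le W_0$, and the right-hand side of (3.2) vanishes. Letting $\beta\to0$, we find that the slope of the hydrostatic wave never exceeds $(2\nu/\pi)\sinh(\pi/2\nu)$, whatever the value of ν.

### 3.2. A comparison solution

The full operator $L$ has no maximum principle, so we first modify it at high frequencies.

Let $x_1<x_*$ and $\bar U=\max_{x\le x_1}U$, so that $R\bar U<1$. Choose $U_1>\bar U$, $\eta\in(0,1)$ and $0<\theta<\theta_1<\theta_2<\theta_3<1$ such that

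$$(1-\eta)\theta>RU_1. \tag{3.3}$$

Put $K=M^\theta$ and $K_i=M^{\theta_i}$. Let χ be a smooth even cut-off with values in $[0,1]$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Define

$$\tilde L_n=|n|-|n|\,\chi(n/K_3)\left[1-(1-n^2/M^2)^{1/2}\right].$$

Then $\tilde L_n=L_n$ for $|n|\le K_3$.

The correction to $|n|$ equals $K_3(K_3/M)^2F(n/K_3)$, where $F(0)=0$ and $F,F''$ are bounded in $L^1$ uniformly in $M$. Its kernel on the line thus has zero integral and is at most $C(K_3/M)^2h^{-2}$ in modulus. It follows that $\tilde L$ has the form (2.8), with $|\pi h^2J-1|\le\delta$ and $\delta\to0$.

Let Φ and $v=\Phi_\tau$ solve the problem with $\tilde L$ in place of $L$. The maximum principle for $v$ and $v_\tau$, and the inequality $\int\operatorname{sgn}(v_\tau)\tilde Lv_\tau\,d\tau\ge0$, give

$$|v|\le1,\qquad v_\tau\le1,\qquad \int|v_\tau|\,d\tau\le4. \tag{3.4}$$

We claim that there is a $y_0\in(0,1)$, independent of $M$, such that for large $M$

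$$D\le2U_1\qquad(0<y\le y_0,\ x\le x_1). \tag{3.5}$$

Since $v_\tau\le1$, $D$ exceeds by at most $y_0$ the difference between the averages of $v$ over $[m-y-y_0,m-y]$ and $[m+y,m+y+y_0]$. By (2.9), these averages converge uniformly to those of $u^B$. The oscillation of $u^B$ over intervals of length $4y_0$ is at most $2\bar U+o(1)$ as $y_0\to0$. This proves (3.5).

We now apply Lemma 1 with $b=2(1-\eta)\nu/\pi$ and $E=2/y_0$. Initially $D\le2y<W$. There are three ranges of $y$.

- For $y\ge y_0$, we have $W>2\ge D$.
- For $\nu^2\le y\le y_0$, we have $W\ge2b\log(K\nu^2)\to2(1-\eta)\theta/R$. So $W>D$, by (3.3) and (3.5).
- For $y<\nu^2$, we have $W_0'\ge b/\nu^2$ and $W_0\ge yW_0'$. So $WW'=(1+O(\nu))(W_0+\beta)W_0'$, and the right-hand side of (3.2) is negative for large $M$.

No contact occurs. Letting $\beta\to0$ and then $y\to0$ gives $|v_\tau|\le K$ for large $M$.

Since $\tilde L_n\ge|n|/2$, the standard energy estimate reads

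$$\frac{d}{dx}\|\partial_\tau^kv\|_2^2\le C_kK\|\partial_\tau^kv\|_2^2-\nu\|\Lambda^{k+1/2}v\|_2^2 .$$

Interpolation with the $L^2$ bound gives $\|\partial_\tau^kv\|_2^{2+1/k}\le C\|\Lambda^{k+1/2}v\|_2^2$. Therefore $v$ remains smooth up to $x_1$, and

$$\|\partial_\tau^kv\|_2\le C_k(K/\nu)^k. \tag{3.6}$$

Let $V$ be the part of $v$ with $|n|\le K_1$. By (3.6), $v-V$ and $(L-\tilde L)v$ are negligible in every Sobolev norm. By (3.4),

$$\sum_j|jV_j|\le2K_1. \tag{3.7}$$

### 3.3. Absence of trapped harmonics

It remains to show that $w=u-v$ is negligible. Trapped harmonics are undamped, and a direct energy estimate would allow them to grow at the rate $K$. We use instead their wave action, which a slowly varying background conserves (Bretherton & Garrett 1968).

Let $\Delta(x)$ be the maximum of $\|w\|_{H^1}$ over $[0,x]$. As long as $\Delta\le1$,

$$w_x+(Vw)_\tau+\nu Lw=f,\qquad \|f\|_2\le C\Delta^2+\text{negligible},$$

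where $f=-ww_\tau-[(v-V)w]_\tau-\nu(L-\tilde L)v$. Define the weighted action

$$I=\sum_{n\ge1}g_n\frac{|w_n|^2}{n},\qquad g_n=\exp[-(K_3-n)_+/K_2].$$

Advection contributes $2\,\mathrm{Im}\sum_{n\ge1}\sum_m g_nV_{n-m}\bar w_nw_m$ to $I'$. Terms with $m\le0$ have $n\le K_1$, and their weights are negligible. Since $V$ is real, the other terms sum to

$$\mathrm{Im}\sum_{n,m\ge1}(g_n-g_m)V_{n-m}\bar w_nw_m .$$

Only $n,m\le2K_3$ contribute here, and for $|n-m|\le K_1$ we have $|g_n-g_m|\le C|n-m|(g_ng_m)^{1/2}/K_2$. By (3.7), the sum is at most

$$C\frac{K_1}{K_2}\sum_{n\le2K_3}g_n|w_n|^2 .$$

Radiation contributes at most $-\nu\sum_{n\le2K_3}g_n|w_n|^2$, and it dominates because $K_1/K_2\ll\nu$. Hence $I'\le CI^{1/2}\|f\|_2+\text{negligible}$, with $I(0)=0$. Writing a subscript $>$ for the part with $|n|>K_3$, we obtain

$$\|w_>\|_{H^{-1/2}}\le C\Delta^2+\text{negligible}. \tag{3.8}$$

The lower frequencies are controlled by the equation

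$$\left[\partial_x+\tfrac12(u+v)\partial_\tau+\nu\tilde L\right](\phi-\Phi)=\nu(\tilde L-L)\phi .$$

Its right-hand side involves only $|n|>K_3$, so the maximum principle gives

$$\|w\|_{H^{-1}}\le C\|\phi-\Phi\|_\infty\le C\max_{[0,x]}\|w_>\|_{H^2}+\text{negligible}. \tag{3.9}$$

By (2.7) and (3.6), $\|w\|_{H^{20}}\le M^C$. Interpolation then yields

$$\|w_>\|_{H^2}\le M^C\|w_>\|_{H^{-1/2}}^{36/41},\qquad \|w\|_{H^1}\le M^C\|w\|_{H^{-1}}^{19/21}.$$

The product of the two exponents exceeds 3/4. Combining these bounds with (3.8) and (3.9),

$$\Delta\le M^C\Delta^{3/2}+\text{negligible}.$$

For any $p>2C$ and large $M$, this rules out $\Delta=M^{-p}$. Since Δ is continuous and starts from zero, it is negligible. Part (a) now follows from (3.4) and (3.6). ∎

## 4. Evolution of the pycnocline above the threshold

In §§4.1–4.3 we take $R>1$ and $x_1>x_*$.

### 4.1. Collapse of the front

We first show that radiation cannot keep the front wider than the buoyancy period. Let $\rho_y$ be the Gaussian on the line with Fourier transform $e^{-y^2n^2}$. For a filter width ℓ, define

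$$\sigma=\rho_\ell*u^2-(\rho_\ell*u)^2,\qquad \mathcal E=\nu(L-\Lambda)\rho_\ell*\phi .$$

These are the local variance of the signal and the filtered non-hydrostatic correction.

**Lemma 2.** *If $\ell=M^{-1+o(1)}$, then*

$$\liminf_{M\to\infty}\int_0^{x_1}(\|\sigma\|_\infty+\|\mathcal E\|_\infty)\,dx>0 .$$

*Proof.* Suppose that the integral tends to zero along a sequence. The function $\rho_\ell*\phi$ satisfies the equation preceding (2.9), with $\mathcal A=\Lambda$ and $f=-\sigma/2-\mathcal E$. Also $\|\phi-\rho_\ell*\phi\|_\infty\le C\ell^{1/2}$ by the $L^2$ bound. Hence $\phi\to\phi^B$ uniformly.

Choose a closed interval $\mathcal I\subset(x_*,x_1)$ and a number $U_2$ such that $U>U_2>1/R$ on $\mathcal I$. Then fix $\delta>0$ so small that

$$c_0=\frac\delta2\left[\frac{U_2^2}{1+\delta}-\frac1{R^2}\right]>0 .$$

*A filter spanning all scales.* Let $y_0$ be small and independent of $M$. Put $S=\log(y_0/\ell)$, so that $2\nu S/\pi\to1/R$. For $0\le s\le S$, put $y=\ell e^s$ and $T(s)=\delta S/(s+\delta S)$. Define

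$$\mu=\int_0^S(-T')\rho_y\,ds+\frac{\delta}{1+\delta}\rho_{y_0},\qquad \Psi=(\rho_\ell-\mu)*\phi .$$

Then μ is a probability density, and integration by parts gives

$$\rho_\ell-\mu=-\int_0^ST\,\partial_s\rho_y\,ds. \tag{4.1}$$

The weight that $-T'$ gives to scales above any fixed $y$ tends to zero. Therefore, uniformly,

$$\Psi\to\frac\delta{1+\delta}(\phi^B-\rho_{y_0}*\phi^B),\qquad |\Psi|\le Cy_0+o(1). \tag{4.2}$$

We shall show that the maximum of Ψ grows too fast for this bound to hold.

At a maximum in τ, $\rho_\ell*u$ and $\mu*u$ have a common value $\bar u$. Moreover, μ is the convolution of $\rho_\ell$ with a probability measure. The equation for φ thus gives, at that point,

$$\Psi_x\ge\tfrac12\mu*(u-\bar u)^2-\nu\Lambda\Psi-\tfrac12\|\sigma\|_\infty-2\|\mathcal E\|_\infty. \tag{4.3}$$

*The largest scale.* On $\mathcal I$, the derivative of $u^B$ is bounded away from the shock. For $|\tau|\le\pi$, it follows that

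$$\phi^B-\rho_{y_0}*\phi^B=Uy_0\,f_0(\tau/y_0)+O(y_0^2),$$

where $f_0(z)=\rho_1*|z|-|z|$ is strictly decreasing in $|z|$. The maxima of this function lie within $o(y_0)$ of the shock. At them, the variance of $u^B$ under $\rho_{y_0}$ tends to $U^2$ as $y_0\to0$.

As $M\to\infty$, the maxima of Ψ accumulate at these points, by (4.2). Also $u\to u^B$ weakly in $L^2$, uniformly in $x$, and the variance is weakly lower semicontinuous. For small $y_0$ and large $M$, we conclude that

$$\rho_{y_0}*(u-\bar u)^2\ge U_2^2 \tag{4.4}$$

at every maximum of Ψ with $x\in\mathcal I$.

*The intermediate scales.* Put $h=\ell e^r$ and $q(r)=[u(\tau-h)-u(\tau+h)]/2$. Pairing the points $\tau\pm h$ gives

$$\rho_y*(u-\bar u)^2\ge\int\kappa_1(r-s)q^2\,dr,\qquad \kappa_1(r)=2e^r\rho_1(e^r).$$

The odd function $k(z)=(z\mathcal H\rho_1)'$ is $O(z)$ at zero and $O(z^{-3})$ at infinity, and $\int_0^\infty k\,dz=1/\pi$. In terms of it,

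$$-\partial_s(\mathcal H\rho_y*u)=\frac2\pi\int\kappa_2(r-s)q\,dr,\qquad \kappa_2(r)=\pi e^rk(e^r).$$

Both kernels have unit integral, and $|\kappa_2|\le Ce^{-2|r|}$. Set

$$A_1(r)=\int_0^S(-T'(s))\kappa_1(r-s)\,ds,\qquad A_2(r)=\int_0^ST(s)\kappa_2(r-s)\,ds .$$

By (4.1) and (4.4), the first two terms on the right of (4.3) are at least

$$\frac{\delta U_2^2}{2(1+\delta)}+\int\left[\tfrac12A_1q^2-\frac{2\nu}\pi A_2q\right]dr. \tag{4.5}$$

For $r>S$ we have $|A_2|\le C(y_0/h)^2$. By the $L^2$ bound on $u$, this range contributes at least $-C(y_0)\nu$. For $r\le S$, completing the square bounds the integrand below by $-(2\nu/\pi)^2A_2^2/2A_1$.

For $r<0$ we have $|A_2|\le Ce^{2r}$ and $A_1\ge e^r/CS$, so this range contributes $O(S)$ to $\int A_2^2/A_1\,dr$. For $r=Sz$ with $0<z<1$, both $A_2$ and $1/(SA_1)$ are uniformly bounded, and

$$A_2\to\frac{\delta}{z+\delta},\qquad SA_1\to\frac{\delta}{(z+\delta)^2}.$$

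Dominated convergence gives

$$\int_{-\infty}^S\frac{A_2^2}{A_1}\,dr=\delta S^2(1+o(1)).$$

Since $2\nu S/\pi\to1/R$, expression (4.5) is at least $c_0-o(1)$.

The function $\max_\tau\Psi$ is Lipschitz in $x$, and almost everywhere its derivative equals $\Psi_x$ at a maximum. By (4.3), it increases across $\mathcal I$ by at least $c_0|\mathcal I|-o(1)$. Neither $c_0$ nor $\mathcal I$ depends on $y_0$, so this contradicts (4.2) when $y_0$ is small. ∎

### 4.2. Trapped harmonics

Suppose that $\eta=\max_{x\le x_1}\|u^T\|_\infty$ tends to zero along a sequence. Let Π be the filter with symbol $\chi(n/2M)$, and put

$$u^R=u-u^T,\qquad \tilde u=\Pi u=u^R+\Pi u^T,\qquad p=\tilde u_\tau/M,\qquad P=\|p\|_\infty .$$

Bernstein's inequality gives $\|u^R_\tau\|_\infty\le CM(P+\eta)$. Since Π leaves $(u^R)^2$ unchanged,

$$\Pi(u^2)-\tilde u^2=2[\Pi(u^Ru^T)-u^R\Pi u^T]+\Pi((u^T)^2)-(\Pi u^T)^2 .$$

The commutator in square brackets is at most $C\eta\|u^R_\tau\|_\infty/M$. The whole expression is therefore $O(\eta P+\eta^2)$, and its frequencies do not exceed $8M$.

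Write $L_n=M\,l(n/M)$. A function in $W^{1,3/2}(\mathbb R)$ has an integrable Fourier transform, by the Hausdorff–Young and Hölder inequalities, and so defines a bounded multiplier on $L^\infty$. This applies to $l(z)\chi(z/4)$, whence $\|Lp\|_\infty\le CMP$.

Filtering (2.3) and differentiating in τ now gives

$$\left|M^{-1}(p_x+\tilde up_\tau)+p^2\right|\le\beta P+\beta^2,\qquad \beta=C(\eta+\nu)\to0 .$$

In particular,

$$p_x\le-\tfrac12MP^2\quad\text{wherever } |p|=P\ge4\beta. \tag{4.6}$$

Fix $x_2\in(x_*,x_1)$. Initially $P=1/M<4\beta$. Suppose that $P$ reaches $4\beta$ at or before $x_2$. Whenever $P\ge4\beta$ and $P$ has not been larger earlier, it cannot be attained by a positive value of $p$, since by (4.6) that value would have been larger just before. It is thus attained by negative values only, and (4.6) gives $P'\ge MP^2/2$ from then on. So $P$ becomes infinite within a distance $1/(2\beta M)\to0$, which contradicts smoothness.

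Hence $P\le4\beta$ on $[0,x_2]$. Take $\ell=1/M$. Since $u=\tilde u+O(\eta)$, we have $\|\sigma\|_\infty\le C\beta^2$.

The function $\mathcal E$ is obtained from $u$ by the multiplier $\nu F(n/M)$, where now $F(z)=[l(z)-|z|]e^{-z^2}/iz$. Both $F$ and $F/z$ belong to $W^{1,3/2}$. Applying the first to $u-\tilde u$ and the second to $p$ gives $\|\mathcal E\|_\infty\le C\nu\beta$.

These bounds contradict Lemma 2 on $[0,x_2]$, and the first assertion of (b) is proved.

### 4.3. The bulge in the spectrum

Suppose now that, along a sequence,

$$|u_n|\le B/|n|\quad(x\le x_1),\qquad B=(\log M)^\alpha,\qquad 0<\alpha<1/3. \tag{4.7}$$

Take $\ell=(\log M)^2/M$. Since $|L_n-|n||\le n^2/M$, we have $\|\mathcal E\|_\infty\le C\nu B/M\ell\to0$.

To bound σ we use the quartic interaction identity of Tartar and Varadhan (see Golse & Perthame 2013). Define

$$\mathcal S=\int_{-\infty}^{\infty}\!\int_0^{2\pi}\rho_{\sqrt2\ell}(h)\,[u(\tau+h)-u(\tau)]^4\,d\tau\,dh .$$

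The variance can be written as

$$\sigma=\tfrac12\iint\rho_\ell(h)\rho_\ell(h')[u(\tau+h)-u(\tau+h')]^2\,dh\,dh'.$$

We apply Jensen's inequality and change to the variables $h-h'$ and $(h+h')/2$. The periodised Gaussian in the second variable is at most $C/\ell$, so

$$\|\sigma\|_\infty^2\le C\mathcal S/\ell. \tag{4.8}$$

Let $G$ have symbol $-iG_n$, with $G_n=(1-e^{-2\ell^2n^2})/n$ and $G_0=0$. Then $\partial_\tau G=1-\rho_{\sqrt2\ell}*$. Put

$$Q=\int\tfrac12u^2\,Gu\,d\tau=\frac\pi{3i}\sum_{n_1+n_2+n_3=0}(G_{n_1}+G_{n_2}+G_{n_3})\,u_{n_1}u_{n_2}u_{n_3}.$$

The nonlinear term of (2.3) contributes to $Q'$ the amount

$$\int\left[\tfrac13u^3\,\partial_\tau Gu-\tfrac14u^2\,\partial_\tau G(u^2)\right]d\tau=\frac{\mathcal S}{24},$$

because $\frac13(A^3-A'^3)(A-A')-\frac14(A^2-A'^2)^2=\frac1{12}(A-A')^4$ for any $A,A'$. The linear term contributes a sum $Q_L$, obtained from that for $Q$ by inserting the factor $-\nu(L_{n_1}+L_{n_2}+L_{n_3})$.

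Up to order and sign, each contributing triad is $(j,n,-j-n)$ with $1\le j\le n$. Let $b_j=\min(\ell^2,j^{-2})$. The bounds $|G_n|\le Cnb_n$ and $|dG_n/dn|\le Cb_n$, together with (4.7), give

$$|G_j+G_n-G_{j+n}|\le Cjb_j,\qquad |u_ju_nu_{j+n}|\le\frac{B^3}{jn^2}.$$

From (2.4),

$$|L_j+L_n+L_{-j-n}|\le\begin{cases}Cn,&n\le2M,\\ Cjn/M,&n>2M.\end{cases}$$

The second case uses the fact that $L_n$ is odd in the trapped range.

It follows that $|Q|\le CB^3\sum_j b_j/j\le CB^3\ell^2\log M$. By (2.7) with $k=2$, the triads with $n>M^{C'}$ contribute $O(M^{-2})$ to $Q_L$, if $C'$ is large enough. The others contribute at most

$$C\nu B^3\left[\sum_{n\le2M}\frac1n\sum_{j\le n}b_j+\frac1M\sum_{2M<n\le M^{C'}}\frac1n\sum_{j\le n}jb_j\right].$$

Since $\sum_{j\le n}b_j\le C\min(\ell^2n,\ell)$, the first term in brackets is $O(\ell\log(M\ell))=O(\ell\log\log M)$. The second is $O((\log M)^2/M)=O(\ell)$.

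Integrating $Q'=\mathcal S/24+Q_L$ and using (4.8), we find

$$\int_0^{x_1}\|\sigma\|_\infty^2\,dx\le CB^3\,\frac{\log\log M}{\log M}\to0 .$$

This contradicts Lemma 2 and completes the proof of (b). ∎

### 4.4. Dependence on the pycnocline strength

Gerkema's parameter is $\gamma=c/N_0H$, where $H$ is the water depth. By (2.6), the condition $R>1$ reads

$$k_0|\hat Z(k_0)|>\frac{2d}{3\pi}\log\frac{N_0}\omega,\qquad k_0=\frac{\omega}{\gamma N_0H}. \tag{4.9}$$

When it holds, the onset lies at the distance $X_*=(2d/3ak_0)\,R\arcsin(1/R)$ from the region of impact.

As an example, take a beam with the profile of Thomas & Stevenson (1972), of peak displacement $Z_0$ and horizontal scale λ:

$$Z(X)=\frac{3Z_0}{\Gamma(2/3)}\int_0^\infty\kappa\,e^{-\kappa^3+i\kappa X/\lambda}\,d\kappa .$$

Then $k|\hat Z(k)|=6\pi Z_0(k\lambda)^2e^{-(k\lambda)^3}/\Gamma(2/3)$, and

$$R=R_m\left(\frac{\gamma_m}\gamma\right)^2\exp\left\{\frac23\left[1-\left(\frac{\gamma_m}\gamma\right)^3\right]\right\},$$

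where

$$\gamma_m=\left(\frac32\right)^{1/3}\frac{\omega\lambda}{N_0H},\qquad R_m\approx\frac{25.7\,Z_0}{d\log(N_0/\omega)}.$$

Let the pycnocline strength vary at fixed $d$. If $R_m<1$, no value of γ leads to break-up. If $R_m>1$, break-up occurs for γ in a bounded interval around $\gamma_m$, whose ends are the two roots of $R=1$.

The value $\gamma_m$ expresses the phase-speed matching known from earlier work. It is close to 0.1 only for beams of a particular width. The minimum amplitude and the ends of the interval come from the nonlinear threshold.

## 5. Discussion

Condition (4.9) replaces the rule γ ≈ 0.1 by a criterion that includes the amplitude, shape and frequency of the beam. Within the model and for large $N_0/\omega$, it is necessary and sufficient, apart from the borderline $R=1$.

The logarithm has a simple origin. In the steady front of §3.1, radiation removes $2\nu/\pi$ from the half-jump for each factor $e$ in frequency. Only a jump that survives from ω to $N_0$ can feed trapped waves. For the same reason, the onset is delayed beyond the breaking distance, by a factor between 1 and π/2.

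Mercier *et al.* (2012) proposed the spectral bulge as a sign of ISWs on the basis of two model runs and their measurements. The theorem supports that diagnostic: the trapped signal, the growth of the summed crest heights and the bulge all appear at the same threshold and at the same distance.

The result has three main limits.

- It establishes these signatures of disintegration. It does not show that the individual crests converge to solitary-wave profiles, nor does it locate the bulge in frequency.
- The limit is logarithmic, and the long-wave reduction requires $\varepsilon\log M\ll1$. At oceanic values $M\sim10$, corrections to the constant in (4.9) may be appreciable. The experiments of Mercier *et al.* had $M<4$, and we claim no quantitative comparison with them.
- Rotation, the thickness of the pycnocline, reflections from the bottom and the mean flow seen in the laboratory are absent from (2.3).

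## Appendix A. Polynomial bounds

From (2.4), $L_n=-in|n|/M+B_n$, with $|B_n|\le2M$ and $\mathrm{Re}\,B_n\ge0$. Set $u(x,\tau)=-(\nu/M)\psi(t,z)$, with $t=\nu x/M$ and $z=-\tau$. Then

$$\psi_t+\mathcal H\psi_{zz}+\psi\psi_z=-\mathcal D\psi,$$

where $\mathcal D$ is a multiplier of norm at most $2M^2$ and with non-negative real part. Also $\|\psi\|_2\le CM/\nu$. Smooth solutions exist locally by the energy method.

The left-hand side is the Benjamin–Ono equation. For each integer $k\ge1$, its smooth periodic solutions conserve a quantity $E_k=\|\partial_z^k\psi\|_2^2+\mathcal R_k$ (Tzvetkov & Visciglia 2013, §2). Here $\mathcal R_k$ is a finite sum of integrals of products of $j$ derivatives of ψ, with Hilbert transforms interspersed. In each product, $3\le j\le2k+2$, there are $2k+2-j$ derivatives in all, at most one factor has order $k$, and none has higher order.

The Hölder and Gagliardo–Nirenberg inequalities, with the $L^q$ boundedness of $\mathcal H$, bound each such term by $C\|\psi\|_2^{j-\vartheta}\|\psi\|_{H^k}^{\vartheta}$, where

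$$\vartheta=\frac{(2k+2-j)+(j/2-1)}{k}\le2-\frac1{2k}.$$

The same bound holds, with a further factor $2M^2$, when one ψ is replaced by $\mathcal D\psi$.

For a suitable $C$, the quantity $Y=E_k+M^C$ therefore exceeds $1+\frac12\|\partial_z^k\psi\|_2^2$. The perturbation does not increase the quadratic part of $E_k$, so $Y'\le M^{C}Y^{1-1/4k}$, with a larger $C$. Integration gives global existence and (2.7).

## Appendix B. Convergence to the Burgers solution

The function $\phi^B$ is the viscosity solution of $\phi_x+\phi_\tau^2/2=0$ (Evans 2010, chapters 3 and 10). Its formula shows that $|\phi^B|\le1$, that $|\phi^B_\tau|\le1$, and that

$$\phi^B(\tau+h)+\phi^B(\tau-h)-2\phi^B(\tau)\le\min(h^2,4).$$

At a maximum of $\Phi-\phi^B$ in τ, we therefore have $\mathcal A\Phi\ge-4$. Hence $\Phi_x+\Phi_\tau^2/2\le\|f\|_\infty+4\nu$ there.

Suppose that $\Phi-\phi^B-\int_0^x\|f\|_\infty\,dx-5\nu x$ had its maximum at some $x>0$. The supersolution property of $\phi^B$ would give $\Phi_x+\Phi_\tau^2/2\ge\|f\|_\infty+5\nu$ at that point, which is impossible. This proves the upper bound in (2.9).

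For the lower bound, let $\psi=\rho_{\sqrt\nu}*\phi^B$. Jensen's inequality gives $\psi_x+\psi_\tau^2/2\le0$. Moreover, $\|\psi-\phi^B\|_\infty$ and $\nu\|\mathcal A\psi\|_\infty$ are both $O(\nu^{1/2})$. The maximum principle applied to $\psi-\Phi$ completes the proof.
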